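\documentclass[11pt,oneside,a4paper]{book}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sH}{\mathsf H}
\newcommand{\Arr}{\mathbf{Arr}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{Theorem}{Theorem}[chapter]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title{\textsc{The Ground Floor of the Ziqqurath:\\
Exact Sequences Determine Homotopy Types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle
\tableofcontents
\mainmatter

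\chapter{Introduction}

The \emph{exact sequence} is the first tool that one applies to a morphism of higher groupoids. It is regarded as a coarse tool: it records homotopy groups, and it seems to say little about the Postnikov invariants that hold these groups together.

We show that, once the action of the fundamental group is remembered, an ordinary exact sequence of groups can prescribe a whole homotopy type.

\section{Summary}

Brown \cite{Brown} attached a six-term exact sequence to a fibration of groupoids. Hardie, Kamps and Kieboom \cite{HKK}, and Duskin, Kieboom and Vitale \cite{DKV}, carried it to dimension two. Metere's thesis \cite{Metere} (see also \cite{KMV}) reaches all dimensions. There a morphism of strict $n$-groupoids yields an exact sequence of $k$-groupoids for each $k\le n$. These sequences form a tower, the \emph{Ziqqurath}, with the morphism at the top and a sequence of groups and pointed sets on the ground floor. Buchholtz and Rijke \cite{BR} obtained such sequences for weak higher groupoids.

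All these results go \emph{down} the tower. The thesis leaves open the classification problems between its levels, and it proposes a passage from strict to semistrict groupoids. Both points lead to the converse questions. Which exact sequences come from a fibration? What does a sequence say about the groupoids that produce it? Is a strict or semistrict groupoid always enough?

Homotopy groups alone impose nothing. Every family of modules over a group is the family of higher homotopy groups of a space \cite{Whitehead}, which can be taken with trivial Postnikov invariants. For chain complexes, exactness does impose something: Neeman \cite{Neeman} found an obstruction in $\Ext^3$ to realizing a sequence by a triangle, and \v{S}\v{t}ov\'i\v{c}ek \cite{Stovicek} characterized the realizable sequences of six terms. These are the closest earlier results known to us.

The purpose of this paper is to go up the tower, for weak groupoids. A \emph{realization} of an exact sequence is a fibration having that sequence, with the given actions of the fundamental groups. We prove the following.

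\bigskip
\noindent\textsc{Main Result}
\begin{enumerate}
\item Let $X$ be a connected $n$-type whose higher homotopy groups are finitely generated abelian groups. There is a realizable exact sequence such that, in \emph{every} realization $E\to B$, a specified covering space of $B$ has $n$-type $X$ (Theorem~\ref{thm:A}).
\item Let $f$ be a map of spectra with finitely many non-zero homotopy groups, all finite. For all large $m$ there is a realizable exact sequence, made of finitely many non-zero finite groups, such that $\Omega^\infty\Sigma^mf$ is a retract of the map of universal covers in \emph{every} realization (Theorem~\ref{thm:B}).
\item All exact sequences of $G$-modules are realizable if and only if the group $G$ is free. In this case strict groupoids suffice (Theorem~\ref{thm:C}).
\end{enumerate}

By (1), a kind of higher groupoid that produces all homotopy exact sequences must already model all these $n$-types, up to coverings and truncation. So the failure of strict groupoids to model homotopy types \cite{Simpson,Ara} is visible on the ground floor, and the same is true of any semistrict notion that misses one of these $n$-types. By (2), all the storeys of the Ziqqurath of a finite stable morphism are prescribed by the ground floor of another one.

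The proof of (1) has three steps. An exact sequence forces the equivalence class of a chain complex of modules, if we enter the complex one term at a time and link the entries by an action of a free group. Over a Kan--Thurston group of $X$ \cite{KT}, such complexes represent all the cohomology classes of $X$, and we force each class to extend over the base of a realization. Finally, a theorem of Lannes \cite{Lannes} turns this cohomological statement into an equivalence.

\section{Further developments}

In (1) the fundamental groups are infinite and the fibre is not connected. In (2) the groups are finite and the fibre is simply connected, but the homotopy types are stable. We do not know whether the two statements have a common strengthening. We also leave open whether finite generation can be dropped from (1).

\section{Conventions}

Weak $\infty$-groupoids are identified with spaces, and weak $n$-groupoids with $n$-types. We write $P_nY$ for the $n$-type of $Y$ and $\widetilde Y$ for its universal cover. Diagrams and actions are homotopy coherent, and fibres, limits and colimits are homotopy ones. \emph{Strict $\omega$-groupoids} have strict inverses; they are equivalent to crossed complexes \cite{BHS}.

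A \emph{fibration} is a pointed map $p:E\to B$ of connected spaces; its fibre $F$ may be disconnected. Its \emph{sequence} $\sS(p)$ is
\[
\cdots\to\pi_{i+1}B\to\pi_iF\to\pi_iE\to\pi_iB\to\cdots\to\pi_1B\to\pi_0F\to *,
\]
together with the actions of $\pi_1E$ on $\pi_iF$ and $\pi_iE$ ($i\ge1$), and of $\pi_1B$ on $\pi_iB$ and $\pi_0F$. Isomorphisms of sequences respect the maps and the actions. A \emph{realization} of $\sS(p)$ is a fibration $p'$ with an isomorphism $\sS(p')\cong\sS(p)$, which we use to identify the two sequences.

A \emph{spectrum over} a space $Z$ is a functor from $Z$ to spectra. A module or a complex of modules $M$ over $\pi_1Z$ gives an Eilenberg--Mac\,Lane spectrum $HM$ over $Z$. We use Freudenthal's theorem in the following form.

\begin{quote}
\textbf{Stable range.} For $a\ge2$, the functor $\Omega^\infty$ is an equivalence from the $\infty$-category of spectra with homotopy in degrees $[a,2a-2]$ to that of pointed spaces with homotopy in these degrees.
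\end{quote}

\section{Synopsis}

The rest of this chapter treats the shortest sequence that imposes a condition. Chapter~\ref{ch:basics} collects the tools for linking many sequences into one. Chapter~\ref{ch:detect} gives the cohomological criterion for equivalences. Chapter~\ref{ch:main} proves (1) and Chapter~\ref{ch:finite} proves (2). The appendix proves (3).

\section{Case study: five terms}

Let
\[
\varepsilon:\qquad 0\to M_4\to M_3\to M_2\to M_1\to M_0\to0
\]
be an exact sequence of $G$-modules, and let $Z$ be a connected space with $\pi_1Z=G$. A map $U\to V$ of spectra over $Z$, with fibre $W$, \emph{has sequence $\varepsilon$} if the part
\[
\pi_1V\to\pi_0W\to\pi_0U\to\pi_0V\to\pi_{-1}W
\]
of its sequence is $\varepsilon$ and all its other groups vanish. The Yoneda class $[\varepsilon]\in\Ext^3_{\Z G}(M_0,M_4)$ gives a map $HM_0\to\Sigma^3HM_4$ over $Z$.

\begin{Proposition}\label{prop:five}
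A map of spectra over $Z$ with sequence $\varepsilon$ exists if and only if the map $HM_0\to\Sigma^3HM_4$ is null over $Z$.
\end{Proposition}

\begin{proof}
Let $I$ be the image of $M_2\to M_1$. Let $V_I$ be the cofibre of $HM_3\to HM_2$, and let $\delta:HI\to\Sigma^2HM_4$ be its Postnikov invariant.

If $U\to V$ has sequence $\varepsilon$, then $U=HM_2$ maps to $V\times_{HM_1}HI$ with fibre $HM_3$. So this pullback is $V_I$, and the Postnikov invariant of $V$ extends $\delta$ to $HM_1$. Conversely, an extension of $\delta$ defines a spectrum $V$, and $HM_2\to V_I\to V$ has sequence $\varepsilon$.

Now $\delta$ extends if and only if its composite with $\Sigma^{-1}HM_0\to HI$ is null. Up to sign and shift, this composite is $[\varepsilon]$.
\end{proof}

The same argument for complexes of $\Z G$-modules gives Neeman's condition $[\varepsilon]=0$. The difference between the two conditions is the first instance of our phenomenon.

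\begin{Corollary}
If $H^3(G;M)\ne0$ for some $M$, for instance if $G=\Z/2$, then there is a fibration with $\pi_1E=\pi_1B=G$ whose sequence is not that of any morphism of strict $\omega$-groupoids.
\end{Corollary}

\begin{proof}
Let $\varepsilon$ represent a class $\gamma\neq0$ in $H^3(G;M)$, with $M_0=\Z$ and $M_4=M$. Let $Z$ be the $2$-type with $\pi_1=G$, $\pi_2=M$ and Postnikov invariant $\gamma$. The class $\gamma$ vanishes on $Z$, so there is a map of spectra over $Z$ with sequence $\varepsilon$. Apply $\Omega^\infty\Sigma^m$ with $m\ge5$, and take total spaces.

A morphism of crossed complexes with this sequence would give, in degrees $\geq3$, a map of complexes of $\Z G$-modules with homology sequence $\varepsilon$. This is impossible, since $[\varepsilon]\ne0$.
\end{proof}

\chapter{Basics on arrows and their sequences}\label{ch:basics}

\section{Arrows of spectra}

\begin{Definition}
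Let $\iota:Z_0\to Z_1$ be a pointed map of connected spaces. An \emph{arrow over $\iota$} is a triple $(U,V,\varphi)$, where $U$ is a spectrum over $Z_0$, $V$ is a spectrum over $Z_1$, and $\varphi:U\to\iota^*V$. Its \emph{sequence} $\sH(U,V,\varphi)$ is the long exact sequence of $\pi_1Z_0$-modules of $\varphi$, together with the action of $\pi_1Z_1$ on $\pi_*V$.
\end{Definition}

Arrows over $\iota$ form a stable $\infty$-category $\Arr(\iota)$, with limits and colimits computed componentwise. We write $\Arr$ when $Z_0=Z_1=*$. An arrow over $\iota\times\id_{BG}$ is the same as an object of $\Arr(\iota)$ with an action of $G$. The sequence of a diagram of arrows is the resulting diagram of sequences. Sequences over $\iota$ and over $\iota'$ can be compared whenever $\pi_1\iota$ and $\pi_1\iota'$ are identified.

\section{Quivers from free groups}

A fundamental group acts by automorphisms only. The next lemma recovers arbitrary maps from automorphisms, by the familiar device of elementary matrices. A \emph{quiver in} an $\infty$-category is a family of objects and maps indexed by a directed graph, with no relations.

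\begin{Lemma}\label{lem:quiver}
Let $\mathcal C=\Fun(J,\Arr(\iota))$ and $\mathcal C'=\Fun(J,\Arr(\iota'))$, where $J$ is small and $\pi_1\iota=\pi_1\iota'$. Let $x$ be a finite quiver in $\mathcal C$. There are a finitely generated free group $\Phi$, depending only on the graph, and an action of $\Phi$ on
\[
x^\sharp=D\oplus D,\qquad D=\textstyle\bigoplus_v x_v,
\]
with the following property.

Let $y\in\mathcal C'$ have an action of $\Phi$, and suppose that $\sH y\cong\sH x^\sharp\oplus N$ equivariantly, with trivial action on $N$. Then there is a quiver $x'$ in $\mathcal C'$ with $\sH x'\cong\sH x$, whose objects are retracts of $y$.
\end{Lemma}

\begin{proof}
Each vertex $v$ gives an endomorphism $h_v$ of $D$, the projection on $x_v$. Each edge $e:v\to w$ gives the endomorphism $h_e:D\to x_v\to x_w\to D$. Let $\Phi$ be free on an element $s$ and on elements $g_t$, one for each vertex or edge $t$. They act on $D\oplus D$ by
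\[
s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
g_t=\begin{pmatrix}1&0\\h_t&1\end{pmatrix}.
\]
No coherence has to be checked, because $B\Phi$ is a wedge of circles.

Given $y$, consider its endomorphisms $d_t=s\circ(g_t-1)$. On $\sH y=\sH D\oplus\sH D\oplus N$, the map $d_t$ induces $\sH h_t\oplus0\oplus0$. For a vertex $v$ put
\[
l_v=\lim(\cdots\xrightarrow{d_v}y\xrightarrow{d_v}y),\qquad
x'_v=\operatorname{colim}(y\xrightarrow{d_v}y\xrightarrow{d_v}\cdots).
\]
Since $\sH d_v$ is idempotent, there is no $\lim^1$ term, and both objects have sequence $\sH x_v$. Hence $l_v\to y\to x'_v$ is an equivalence, and $x'_v$ is a retract of $y$. To an edge $e:v\to w$ assign
\[
x'_v\simeq l_v\to y\xrightarrow{d_e}y\to x'_w .
\]
This map induces $\sH x_e$.
\end{proof}

By construction $(x\oplus x)^\sharp\simeq x^\sharp\oplus x^\sharp$.

\section{Acyclic groups}\label{sec:acyclic}

A map is \emph{acyclic} if its fibres have the integral homology of a point. An acyclic map $\kappa:Y\to X$ induces isomorphisms on cohomology with every local system on $X$. Moreover, a pointed map $Y\to X'$ that kills the kernel of $\pi_1\kappa$ factors through $\kappa$ up to homotopy \cite{HH}. We need two results of Kan and Thurston \cite{KT}.

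\begin{enumerate}
\item For every connected space $X$ there are a group $\Gamma$ and an acyclic map $B\Gamma\to X$.
\item For a group $G$, let $CG$ be the semidirect product of the group of functions $\Q\to G$ with bounded support and the group of permutations of $\Q$ with bounded support. Then $BCG\to *$ is acyclic.
\end{enumerate}

We embed $G$ in $CG$ as the functions supported at $0$. If $G$ acts on an object $y$ of an $\infty$-category with sums, then $CG$ acts on
\[
y^\natural=\textstyle\bigoplus_{q\in\Q}y .
\]
This is the object induced from the stabilizer of $0\in\Q$, which acts on $y$ through evaluation at $0$. On restriction to $G$, the object $y^\natural$ is the sum of $y$ and of an object with trivial action.

\section{Rigid chains}

The following is a form of Beilinson's observation that suitably filtered objects are determined by chain complexes.

\begin{Lemma}\label{lem:rigid}
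Let $Y_0\to\cdots\to Y_r$ and $Y'_0\to\cdots\to Y'_r$ be chains of spectra over $B\Gamma$. Suppose that $Y_0$ has homotopy only in degree $0$, and that the fibre $W_i$ of $Y_{i-1}\to Y_i$ has homotopy only in degree $i-1$. Let $\theta_i:\pi_*Y_i\to\pi_*Y'_i$ be isomorphisms of modules such that each pair $(\theta_{i-1},\theta_i)$ extends to an isomorphism of long exact sequences. Then $\theta_r$ is induced by an equivalence $Y_r\simeq Y'_r$.
\end{Lemma}

\begin{proof}
The claim is clear for $r=0$. Suppose that $\theta_{i-1}$ is induced by an equivalence. The given isomorphism $\pi_{i-1}W_i\cong\pi_{i-1}W'_i$ is induced by an equivalence $W_i\simeq W'_i$. The spectrum $Y'_{i-1}$ has no homotopy above degree $i-1$, so a map $W_i\to Y'_{i-1}$ is determined up to homotopy by its effect on $\pi_{i-1}$. Hence the two equivalences commute up to homotopy with the fibre inclusions, and they induce an equivalence of cofibres $Y_i\simeq Y'_i$.

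This equivalence induces $\theta_i$. Indeed $\pi_tY_{i-1}\to\pi_tY_i$ is onto for $t\ne i$, and $\pi_iY_i\to\pi_{i-1}W_i$ is injective.
\end{proof}

\chapter{Cohomology detects equivalences}\label{ch:detect}

We recall a theorem of Lannes \cite{Lannes}. Let $Y$ be simply connected, with $H^*(Y;\F_p)$ finite in each degree, and let $V$ be a finite elementary abelian $p$-group. Then homotopy classes of maps $BV\to Y$ correspond bijectively to maps $H^*(Y;\F_p)\to H^*(BV;\F_p)$ of unstable algebras. In particular, an essential map $BV\to Y$ is non-zero on reduced cohomology.

\begin{Proposition}\label{prop:detect}
Let $Y$ and $Y'$ be simply connected $n$-types with isomorphic, finitely generated homotopy groups. A map $f:Y\to Y'$ that is surjective on $H^j(-;\F_p)$ for all $j$ and all primes $p$ is an equivalence.

If the homotopy groups are finite, it is enough to ask this for $j\le J$, where $J$ depends only on $Y$.
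\end{Proposition}

\begin{proof}
Suppose that $f$ is not an equivalence. We construct an essential map $\beta:B(\Z/p)^k\to Y$, with $k\le n$, such that $f\beta$ is null.

Let $Y_\tau$ be the fibre of the rationalization $Y\to Y_\Q$. It is a connected $n$-type, and
\[
\pi_iY_\tau\cong(\pi_{i+1}Y\otimes\Q/\Z)\oplus\mathrm{Tors}(\pi_iY)\cong\pi_iY'_\tau .
\]
These groups are torsion, and each primary component is a finite sum of cyclic and Pr\"ufer groups. Hence every injective homomorphism $\pi_iY_\tau\to\pi_iY'_\tau$ is bijective.

The map $f_\tau$ is not an equivalence. Otherwise $f$ and $f_\Q$ would have the same fibre, whose homotopy groups would be both finitely generated and rational, hence zero. Let $k$ be the largest degree in which $\pi_kf_\tau$ is not bijective. Then it is not injective. The base component $W$ of the fibre of $f_\tau$ is a $k$-type, and $\pi_kW=\ker\pi_kf_\tau$ contains a subgroup $\Z/p$.

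Let $S$ be the $k$-th smash power of $B\Z/p$. It is $(k-1)$-connected, with $\pi_kS=\Z/p$. The composite
\[
S\to K(\Z/p,k)\to W\to Y_\tau
\]
is injective on $\pi_k$, so it is essential. It remains essential in $Y$, because $S$ is rationally acyclic and therefore $[S,\Omega Y_\Q]=*$. It becomes null in $Y'$.

Put $V=(\Z/p)^k$, and let $\beta$ be the composite $BV\to S\to Y$. Let $T\subset BV$ be the fat wedge, so that $BV/T=S$. The sequence of pointed sets
\[
[\Sigma BV,Y]\to[\Sigma T,Y]\to[S,Y]\to[BV,Y]
\]
is exact. Its first map is onto, since $\Sigma T$ is a retract of $\Sigma BV$. So its last map has trivial kernel, and $\beta$ is essential.

By Lannes' theorem, $\beta^*$ is non-zero on $H^j(Y;\F_p)$ for some $j>0$. But $\beta^*f^*=0$, which contradicts the surjectivity of $f^*$.

If the homotopy groups are finite, then only finitely many primes occur, and each set $[B(\Z/p)^k,Y]$ is finite. Choose $J$ so that all the essential maps in these sets, for $k\le n$, are detected in degrees at most $J$.
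\end{proof}

\chapter{Exact sequences determine $n$-types}\label{ch:main}

\begin{Theorem}\label{thm:A}
Let $X$ be a connected $n$-type, $n\ge2$, with fundamental group $\pi$. Suppose that $\pi_iX$ is a finitely generated abelian group for all $i\ge2$. There is a fibration $p:E\to B$, with $\pi$ a direct factor of $\pi_1B$, that has the following property.

For every realization $p':E'\to B'$ of $\sS(p)$, the covering space of $B'$ with fundamental group $\pi$ has $n$-type $X$.

If the groups $\pi_iX$, $i\geq 2$, are finite, then $E$ and $B$ can be chosen to be $N$-types for a finite $N$.
\end{Theorem}

\section{Construction of the fibration}

Choose an acyclic map $\kappa:B\Gamma\to X$. With the inclusion $\Gamma\subset C\Gamma$ it gives a map
\[
\iota:B\Gamma\to X\times BC\Gamma .
\]

\subsection{One quiver for each degree}

Fix $j\ge2$. Let $M_j$ be the $\pi$-module of cellular $j$-chains of $\widetilde X$ modulo boundaries. The quotient map is a cocycle; let $c_j\in H^j(X;M_j)$ be its class. Every class in $H^j(X;M)$ is the image of $c_j$ under a homomorphism of $\pi$-modules $M_j\to M$.

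Let $L$ be the fibre of the $H\Z$-linear map $H\Z\to\Sigma^jHM_j$ over $X$ that represents $c_j$. Its homotopy groups are $\pi_0L=\Z$ and $\pi_{j-1}L=M_j$. Since $B\Gamma$ is aspherical, $\kappa^*L\simeq HN$ for a complex $N$ of $\Z\Gamma$-modules with terms in degrees $0,\dots,j-1$.

The complex $N^\natural$ consists of $\Z C\Gamma$-modules. Let $R_i$ be the Eilenberg--Mac\,Lane spectrum of its subcomplex of terms of degree at most $i$. This gives a chain
\[
R_0\to R_1\to\cdots\to R_{j-1}
\]
of spectra over $BC\Gamma$, and hence over the source and the target of $\iota$. The fibre of $R_{i-1}\to R_i$ has homotopy only in degree $i-1$. Over $B\Gamma$, the projection on the summand at $0$ is a map $\rho:R_{j-1}\to\kappa^*L$, and it has a section $\sigma$.

Regard $L$ as a spectrum over $X\times BC\Gamma$, and consider the following arrows over $\iota$:
\[
a_i=(R_{i-1},R_i,\mathrm{incl}),\quad b_i=(R_i,R_i,\id),\quad
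w=(R_{j-1},0,0),\quad u=(R_{j-1},L,\rho).
\]
They form a quiver
\[
x_j:\qquad b_0\to a_1\to b_1\to\cdots\to a_{j-1}\to b_{j-1}\to w\leftarrow u ,
\]
in which each component of each map is an identity, an inclusion or zero.

\subsection{Assembling the quivers}

Let $\Phi_j$ be the free group that Lemma~\ref{lem:quiver} attaches to $x_j$. Let $\Phi$ be the free product of all the $\Phi_j$; it acts on $x_j^\sharp$ through its projection to $\Phi_j$. Then $C\Phi$ acts on $y_j=(x_j^\sharp)^\natural$. Let a generator $z$ of $\Z$ act on $y_j\oplus y_j$ by the matrix
$\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$.
We obtain an arrow $(U_j,V_j,\varphi_j)$ over
\[
\iota\times\id:\quad B\Gamma\times BC\Phi\times B\Z\longrightarrow X\times BC\Gamma\times BC\Phi\times B\Z .
\]
It has three properties.
\begin{enumerate}
\item[(i)] All the non-zero groups of its sequence lie in degrees $[-1,j-1]$.
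\item[(ii)] The operator $z-1$ is invertible on all these groups, since its matrix has determinant $1$.
\item[(iii)] On restriction from $C\Phi\times\Z$ to $\Phi_j$, its sequence is the sum of $\sH(x_j\oplus x_j)^\sharp$ and of a sequence with trivial action.
\end{enumerate}

Choose integers $m_j$ with $m_2\ge n+4$, $m_j\ge j+3$ and $m_{j+1}\ge m_j+j+2$. The intervals
\[
I_j=[\,m_j-1,\ m_j+j-1\,]
\]
lie above $n+1$, they are separated by gaps, and each of them is in the stable range. Let $E$ be the total space of the bundle $\Omega^\infty\prod_j\Sigma^{m_j}U_j$ over the source of $\iota\times\id$. Let $B$ be the total space of $\Omega^\infty\prod_j\Sigma^{m_j}V_j$ over its target. The maps $\varphi_j$ give the fibration $p:E\to B$.

We have $\pi_1E=\Gamma\times C\Phi\times\Z$ and $\pi_1B=\pi\times C\Gamma\times C\Phi\times\Z$. For $2\le i\le n$, we have $\pi_iE=0$ and $\pi_iB=\pi_iX$, and $\pi_1B$ acts on the latter through $\pi$. Above degree $n$, the sequence $\sS(p)$ consists of the sequences $\sH(U_j,V_j,\varphi_j)$, shifted into the intervals $I_j$.

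\section{Reading a realization}

Let $p':E'\to B'$ be a realization of $\sS(p)$. Then $P_nE'=B(\Gamma\times C\Phi\times\Z)$. Let $X'$ be the covering space of $P_nB'$ with fundamental group $\pi$. It has the same homotopy groups as $X$, and we have to prove that $X'\simeq X$.

\subsection{First step: the low degrees}

\begin{Claim}\label{cl:low}
After passing to the coverings that omit the factor $\Z$, the map $P_np'$ becomes
\[
\iota'\times\id:\quad B\Gamma\times BC\Phi\longrightarrow X'\times BC\Gamma\times BC\Phi .
\]
Here $\iota'=(f\kappa,\mathrm{incl})$, for a map $f:X\to X'$ that induces the identity of $\pi$.
\end{Claim}

\begin{proof}
Put $A=C\Gamma\times C\Phi$, an acyclic group. Let $Y$ be the covering of $P_nB'$ with fundamental group $\pi\times A$. We show by induction on $k$ that $P_kY\simeq P_kX'\times BA$; this is clear for $k=1$. The next Postnikov invariant of $Y$ lies in $H^{k+2}(P_kX'\times BA;\pi_{k+1}X)$, where $A$ acts trivially on the coefficients. Since $A$ is acyclic, this class is pulled back from $P_kX'$, which gives the inductive step.

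The components of the map into $BC\Gamma$ and $BC\Phi$ are determined by fundamental groups. The component $B\Gamma\times BC\Phi\to X'$ induces the same homomorphism to $\pi$ as the acyclic map $\kappa\circ\mathrm{pr}:B\Gamma\times BC\Phi\to X$. Hence it factors through this map, by Section~\ref{sec:acyclic}.
\end{proof}

\subsection{Second step: the high degrees}

\begin{Claim}\label{cl:high}
For each $j$ there is an arrow over $P_np'$ whose sequence is $\sH(U_j,V_j,\varphi_j)$.
\end{Claim}

\begin{proof}
Call a module \emph{null} if $z-1$ is invertible on it. As $z$ generates a direct factor $\Z$, null modules have zero cohomology over $\pi_1E'$ and over $\pi_1B'$.

They also have zero cohomology over $P_kB'$ for all $k\le n$. Indeed, $z$ acts trivially on $\pi_kB'$, so the module $H^q(K(\pi_kB',k);M)$ is null whenever $M$ is. The assertion follows by induction on $k$ from the Serre spectral sequence of $P_kB'\to P_{k-1}B'$.

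By (ii), the modules $\pi_iE'$ and $\pi_iB'$ are null for $i>n$. By obstruction theory, three spaces are therefore contractible: the space of sections of $E'\to P_nE'$, the space of sections of $B'\to P_nB'$, and the space of lifts of $P_np'$ to $B'$. So $E'$ and $B'$ are bundles of \emph{pointed} $n$-connected spaces over $P_nE'$ and $P_nB'$, and $p'$ is a map of pointed bundles. Its fibrewise exact sequence is the part of $\sS(p)$ above degree $n$, with the same actions.

Take connective covers and Postnikov sections fibrewise, so as to keep only the degrees in $I_j$. This preserves the fibre sequence, because all three terms have zero homotopy in the degrees adjacent to $I_j$. Since $I_j$ is in the stable range, the result comes from a map of spectra over $P_np'$. Desuspend it $m_j$ times.
\end{proof}

\subsection{Third step: extending cohomology classes}

\begin{Claim}\label{cl:onto}
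For each $j\geq2$ and each $\pi$-module $M$, the map $f^*:H^j(X';M)\to H^j(X;M)$ is onto.
\end{Claim}

\begin{proof}
By Claims~\ref{cl:low} and~\ref{cl:high}, we have an object of $\Arr(\iota')$ with an action of $C\Phi$. Restrict the action to $\Phi_j$. By (iii) and Lemma~\ref{lem:quiver}, there is a quiver
\[
b'_0\to a'_1\to b'_1\to\cdots\to b'_{j-1}\to w'\leftarrow u'
\]
in $\Arr(\iota')$ with the same sequences as $x_j\oplus x_j$. Below, an exponent $2$ denotes the sum of two copies.

Let $R'_i$ be the source of $b'_i$. Pull all targets back to $B\Gamma$. On homotopy groups one sees that the following are equivalences: the arrow $b'_i$ itself, the map $b'_{i-1}\to a'_i$ on sources, and the map $a'_i\to b'_i$ on targets. So $a'_i$ is equivalent to a map $R'_{i-1}\to R'_i$. The chain $R'_0\to\cdots\to R'_{j-1}$ has the same long exact sequences as $R_0^2\to\cdots\to R_{j-1}^2$. By Lemma~\ref{lem:rigid}, there is an equivalence $R_{j-1}^2\simeq R'_{j-1}$ that induces the given identification of homotopy groups.

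The maps $b'_{j-1}\to w'\leftarrow u'$ are equivalences on sources. So $u'$ consists of a spectrum $L'$ over $X'\times BC\Gamma$, with the homotopy modules of $L^2$, and a map $R'_{j-1}\to\iota'^*L'$ that acts on homotopy groups as $\rho^2$ does. The composite
\begin{equation}\label{eq:compare}
\kappa^*L^2\xrightarrow{\ \sigma^2\ }R_{j-1}^2\simeq R'_{j-1}\longrightarrow\iota'^*L'
\end{equation}
induces the identity on homotopy groups. In particular it is an equivalence.

The Postnikov invariant of $L'$ is a map $H\Z^2\to\Sigma^jHM_j^2$. Precompose it with the map from the sphere spectrum given by the first generator of $\Z^2$, and project to the first copy of $M_j$. We obtain a class in $H^j(X'\times BC\Gamma;M_j)$. Since $C\Gamma$ is acyclic, this class is pulled back from some $c'_j\in H^j(X';M_j)$. The same construction, applied to $L^2$, gives $c_j$.

By \eqref{eq:compare}, we have $\kappa^*f^*c'_j=\kappa^*c_j$. Since $\kappa$ is acyclic, $f^*c'_j=c_j$. Every class in $H^j(X;M)$ is the image of $c_j$ under some homomorphism $M_j\to M$, so it is $f^*$ of the image of $c'_j$.
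\end{proof}

\section{Back to the Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Claim~\ref{cl:onto} to $M=\Hom(\Z\pi,\F_p)$. Cohomology with these coefficients is the mod $p$ cohomology of the universal cover. So $\widetilde f:\widetilde X\to\widetilde X'$ is surjective on mod $p$ cohomology, for all $p$. By Proposition~\ref{prop:detect} it is an equivalence. Since $f$ induces the identity of $\pi$, it is an equivalence too.

If the higher homotopy groups are finite, let $J$ be the bound that Proposition~\ref{prop:detect} attaches to $\widetilde X$. Use only the degrees $j\le J$ in the construction. The proof is unchanged, and $E$ and $B$ have finitely many non-zero homotopy groups.
\end{proof}

\begin{Remark}
The group $\Gamma$ occurs in $\sS(p)$, and $X$ can be computed from $\Gamma\to\pi$ by the plus construction. The theorem asserts something else: the \emph{base} of a realization has no freedom. If $X$ is simply connected, the low-degree part of $\sS(p)$ alone is also realized over a product of Eilenberg--Mac\,Lane spaces. It is the part in high degrees that fixes the Postnikov invariants in low degrees.
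\end{Remark}

\begin{Corollary}
Let $\mathcal K$ be a class of homotopy types closed under coverings and Postnikov sections. Suppose that the sequence of every fibration has a realization with base in $\mathcal K$. Then $\mathcal K$ contains every connected $n$-type with finitely generated higher homotopy groups, for every $n$.
\end{Corollary}

\begin{proof}
Apply the hypothesis to the fibration of Theorem~\ref{thm:A}.
\end{proof}

For example, take $X=P_3S^2$. The resulting sequence has no realization whose base has trivial Whitehead products $\pi_2\times\pi_2\to\pi_3$. This excludes the classifying spaces of strict higher groupoids, including those with weak inverses, by the Eckmann--Hilton argument that underlies Simpson's counterexample \cite{Simpson}.

\chapter{Finite sequences and the upper storeys}\label{ch:finite}

A space or a spectrum is \emph{$\pi$-finite} if it has finitely many non-trivial homotopy groups and all of them are finite.

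\begin{Theorem}\label{thm:B}
Let $f:X_0\to X_1$ be a map of $\pi$-finite spectra. For all sufficiently large $m$ there is a fibration $p$ of $\pi$-finite spaces, with simply connected fibre, that has the following property.

For every realization $p':E'\to B'$ of $\sS(p)$, the map $\Omega^\infty\Sigma^mf$ is a retract of the map $\widetilde E'\to\widetilde B'$.
\end{Theorem}

In particular, each storey of the Ziqqurath of $\Omega^\infty\Sigma^mf$ is a retract of the corresponding storey for $\widetilde E'\to\widetilde B'$.

\section{A diagram that determines $f$}

The argument of this section is in the spirit of Brown's representability theorem \cite{EBrown} and of the work of Burdick, Conner and Floyd \cite{BCF}.

\begin{Proposition}\label{prop:lattice}
There are a finite lattice $\Lambda$ and a diagram $\mathbf T:\Lambda\to\Arr$ of maps of $\pi$-finite spectra, such that every diagram $\mathbf T':\Lambda\to\Arr$ with $\sH\mathbf T'\cong\sH\mathbf T$ has a value equivalent to $f$.
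\end{Proposition}

\begin{proof}
After a suspension, the homotopy of $X_0$ and $X_1$ lies in degrees $[a,b]$, with $a\ge2$ and $b\le2a-2$. Choose connected finite simplicial complexes $K_0\subset K_1$ and maps $u_e:K_e\to\Omega^\infty X_e$, for $e=0,1$, that commute with $f$ up to homotopy and induce isomorphisms on $\pi_i$ for $i\le b$. By adding mapping cylinders, we may assume that each element of $\pi_iK_e$, $2\le i\le b$, is represented by a subcomplex of $K_e$ homeomorphic to $S^i$.

Let $\Delta$ be the simplex on the vertices of $K_1$. Let $P$ be the product of $\{0<1\}$ with the lattice of subcomplexes of $\Delta$, ordered by reverse inclusion. Define $T$ on $P$ by the mapping spectra $T(e,L)=X_e^L$. Put
\[
\Lambda=\{(x,y)\in P\times P:\ x\le y\},\qquad \mathbf T(x,y)=\big(T(x)\to T(y)\big).
\]

Let $\mathbf T'=(U'\to V')$ have the same sequences, and put $T'(x)=U'(x,x)$. The natural maps
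\[
U'(x,x)\to U'(x,y),\qquad V'(x,y)\to V'(y,y)\leftarrow U'(y,y)
\]
are isomorphisms on homotopy groups. They identify $\mathbf T'(x,y)$ with $T'(x)\to T'(y)$, naturally in $(x,y)$. So $T'$ has the same homotopy groups as $T$, and the same relative homotopy groups, naturally.

A square is a pullback exactly when it induces an isomorphism on relative homotopy groups. Hence $T'(e,-)$ sends unions of subcomplexes to pullbacks. It also sends $\emptyset$ to $0$, and it sends the inclusion of a non-empty simplex in $\Delta$ to an equivalence. Put $X'_e=T'(e,\Delta)$. There are natural maps
\[
T'(e,L)\longrightarrow\lim_{\sigma}T'(e,\sigma)\longleftarrow\lim_\sigma X'_e=(X'_e)^L ,
\]
where $\sigma$ runs over the non-empty simplices of $L$. The second map is an equivalence. So is the first, by induction on the number of simplices.

We have thus obtained isomorphisms $\pi_*(X'_e)^L\cong\pi_*X_e^L$, natural in $(e,L)$. They send $u_e$ to a map $u'_e:K_e\to\Omega^\infty X'_e$, and these maps commute with $f':X'_0\to X'_1$ up to homotopy. On a spherical subcomplex, $u'_e$ is null if and only if $u_e$ is. So $u'_e$ is injective on $\pi_i$ for $i\le b$. It is then bijective, since the groups are finite and of the same order.

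By Freudenthal's theorem, both $f$ and $f'$ are equivalent to the truncation in degrees $\le b$ of $\Sigma^\infty K_0\to\Sigma^\infty K_1$. Finally, $f'$ is the value of $\mathbf T'$ at $((0,\Delta),(1,\Delta))$.
\end{proof}

\section{From the diagram to a finite group}

A group $\Gamma$ is \emph{good} if, for each finite $\Gamma$-module $M$, the group $H^*(\Gamma;M)$ is the colimit of the groups $H^*(G;M)$ over the finite quotients $G$ of $\Gamma$ through which $\Gamma$ acts. Finite products of finitely generated free groups are good \cite[I, \S2.6]{Serre}.

\begin{Lemma}\label{lem:good}
If $\Gamma$ is good and $Z$ is connected and $\pi$-finite, then every map $B\Gamma\to Z$ factors up to homotopy through $BG$, for a finite quotient $G$ of $\Gamma$.
\end{Lemma}

\begin{proof}
This is clear for $P_1Z$. Suppose that the map to $P_{k-1}Z$ factors through $BG$. The obstruction to lifting $BG$ to $P_kZ$ lies in $H^{k+1}(G;\pi_kZ)$ and vanishes on $\Gamma$. So it vanishes on a larger finite quotient. On $B\Gamma$, the resulting lift differs from the given one by a class in $H^k(\Gamma;\pi_kZ)$. This class comes from a still larger finite quotient, and we use it to correct the lift.
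\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A finite lattice $\Lambda$ is a retract of the cube $\{0<1\}^N$ of its subsets: send an element to the set of elements below it, and a subset to its join. Pulling back $\mathbf T$ along the retraction, we may assume that the lattice of Proposition~\ref{prop:lattice} is this cube.

Apply Lemma~\ref{lem:quiver} to the quiver with one edge, once in each direction of the cube. At each step, $J$ is the product of the remaining directions and of the spaces $B\Phi$ already introduced. We get an arrow $y$ of $\pi$-finite spectra with an action of $\Gamma=\Phi^N$. Let $y'$ be any arrow with a $\Gamma$-action and with $\sH y'\cong\sH y$. By $N$ applications of the lemma, there is a cube with the sequences of $\mathbf T$ whose values are retracts of $y'$. So $f$ is a retract of $y'$.

The classifying space of the automorphisms of $y$ is $\pi$-finite. By Lemma~\ref{lem:good}, the action of $\Gamma$ comes from an action of a finite quotient $G$. Take $m$ so large that the groups of $\sH\Sigma^my$ lie in a stable range $[a,2a-2]$ with $a>N+1$. Let $p$ be the map of homotopy orbits of $G$ on $\Omega^\infty\Sigma^my$.

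Let $p'$ be a realization of $\sS(p)$. The map $\widetilde E'\to\widetilde B'$ has an action of $G$, and hence of $\Gamma$. The space $B\Gamma$ has dimension $N$ and $\widetilde E'$ is $N$-connected, so $\widetilde E'$ has a homotopy fixed point for $\Gamma$. The map is therefore one of pointed $\Gamma$-spaces in the stable range. It has the form $\Omega^\infty\Sigma^my'$, with $\sH y'\cong\sH y$ equivariantly, and $f$ is a retract of $y'$.
\end{proof}

\appendix
\chapter{Free fundamental groups}

A \emph{$G$-sequence} is an exact sequence of $\Z G$-modules
\[
\cdots\to B_{i+1}\to F_i\to E_i\to B_i\to\cdots\to F_2\to E_2\to B_2\to0 .
\]
It is \emph{realizable} if it is the sequence of a fibration with simply connected fibre and $\pi_1E=\pi_1B=G$.

\begin{Theorem}\label{thm:C}
For a group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is free.
\item Every $G$-sequence is realized by a morphism of strict $\omega$-groupoids.
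\item Every $G$-sequence is realizable.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(1)\Rightarrow(2)$. We use the usual universal coefficient argument. Let $\mathcal D$ be the $\infty$-category of maps in the derived $\infty$-category of $\Z$. For $Y\in\mathcal D$, regard the homology sequence $\sH Y$ as a chain complex. The shifts of the objects $\Z\to0$, $\Z=\Z$ and $0\to\Z$ corepresent its terms. Their own sequences consist of two adjacent copies of $\Z$, joined by an isomorphism. Call a sum $P$ of such objects \emph{free}. Then $\sH P$ is a projective complex, and $[P,Y]=\Hom(\sH P,\sH Y)$.

Given a $G$-sequence $S$, forget the action and choose a surjection $\sH P_0\to S$ with $P_0$ free. Its kernel is an exact complex of free abelian groups, so it has the form $\sH P_1$ with $P_1$ free. The cofibre $Y$ of $P_1\to P_0$ has sequence $S$.

An automorphism of $S$ lifts to $\sH P_0$ and $\sH P_1$, hence to $P_0$ and $P_1$, and hence to an automorphism of $Y$. Lifting a set of free generators gives an action of $G$ on $Y$. So $S$ is the homology sequence of a map of complexes of $\Z G$-modules, which we may take in degrees $\ge2$. With $G$ in degree $1$ and trivial boundary to $G$, this is a morphism of crossed complexes with sequence $S$.

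$(2)\Rightarrow(3)$. Take classifying spaces.

$(3)\Rightarrow(1)$. Suppose that $G$ is not free. We first find a non-zero class in $\Ext^3_{\Z G}(M_0,M_4)$, where $M_0$ is $\Z$ or $\Z/2$ with trivial action. If $G$ has cohomological dimension at least $3$, take $M_0=\Z$. Otherwise $G$ is torsion-free. By Swan's theorem \cite{Swan}, a torsion-free group of cohomological dimension at most $1$ over a non-zero ring is free. So $H^2(G;M_4)\ne0$ for some $\F_2G$-module $M_4$, and this group embeds in $\Ext^3_{\Z G}(\Z/2,M_4)$.

Represent the class by a five-term sequence $\varepsilon$. Place it at the terms $B_{m+1}$, $F_m$, $E_m$, $B_m$, $F_{m-1}$, with $m\ge5$ and zeros elsewhere. Suppose that $E\to B$ realizes it. Pull back the bundles $E\to BG$ and $B\to BG$ to the space $E$. They acquire compatible sections, and their fibres are in the stable range. So they give a map of spectra over $E$ with sequence $\varepsilon$. By Proposition~\ref{prop:five}, the map $HM_0\to\Sigma^3HM_4$ is null over $E$.

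Precompose it with the map to $HM_0$ from the Moore spectrum $\mathbb M$ of $M_0$. Over $BG$, the group $[\mathbb M,\Sigma^3HM_4]$ is $\Ext^3_{\Z G}(M_0,M_4)$, and the composite is $[\varepsilon]$. This group does not change on passing to $E$, because $E\to BG$ is $m$-connected. Hence $[\varepsilon]=0$, a contradiction.
\end{proof}

\backmatter
\end{document}
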